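\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assume}{Assumption}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opH}{\mathcal{H}}
\newcommand{\opV}{\mathcal{V}}
\newcommand{\meff}{m_{\rm eff}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{The interface index of periodic topological Anderson insulators\\ by a change of unknown}
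\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regularized Dirac operator that is perturbed on a half-plane by a large, rapidly oscillating potential may carry quantized transport along the edge of that half-plane. Bal and Dang computed the Fredholm index that measures this transport.

We give a short, self-contained proof of their theorem. After the unknown is multiplied by an explicit matrix, the oscillatory and homogenized operators differ by $O(\eps)$ as maps from $H^1$ to $H^{-1}$, so that a Neumann series gives norm-resolvent convergence. The limiting index is then read from one explicit zero mode, without appeal to the bulk--edge correspondence.
\end{abstract}

\noindent{\bf AMS:} 35B27, 35Q41, 47A10, 47A53.

\section{Introduction}\label{sec:intro}

Spatial fluctuations can drive an insulator into a different topological phase. The resulting material is called a topological Anderson insulator \cite{LCJS}, and the effect is attributed to a renormalization of the mass in a Dirac equation \cite{Groth}.

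Bal and Dang \cite{BD} made this mechanism rigorous for periodic fluctuations $\eps^{-1}W(x/\eps)$ that are switched on across a domain wall. Their main result \cite[Theorem~2.13]{BD} states that the interface index is $0$ for large $\eps$ and $\frac12(\sign\meff-\sign m)$ for small $\eps$. Here $m$ is the bare mass and $\meff$ is an effective mass. We refer throughout to the corrected version of that paper. Our purpose is to give a simpler proof of this result, which is Theorem~\ref{thm:main} below.

\medskip

Two things must be shown. The first is norm-resolvent convergence to a homogenized operator $\opH^0$. In \cite{BD}, it is obtained from a uniform energy estimate, two-scale convergence, an $H^2$ estimate, and a second-order expansion with a smoothed corrector. Bal \cite{Bal26} uses smoothed correctors to treat elliptic systems of any order. Dang, Gorb and Jim\'enez Bola\~nos \cite{DGJ} rewrite the equation as a first-order system, lift it to a larger Hilbert space, and apply an abstract theory based on Schur complements and an error identity. The last two works cover much more than the present model. For this model, all of the above can be replaced by a single computation:
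\[
 G^*(\opH^\eps-i)G=\opH^0-i+O(\eps)\quad\text{as maps }H^1\to H^{-1},
\]
where $G=I+O(\eps)$ is an explicit matrix-valued function. Inverting both sides gives the convergence. No a priori estimate for the oscillatory equation, second corrector, smoothing, or lifting is needed.

The second is the value of the index of $\opH^0$. Both \cite{BD} and \cite{Bal26} take it from the bulk--edge correspondence for elliptic operators \cite{Bal22,QB}. We compute it directly. The regularizing Laplacian can be switched off continuously in the norm-resolvent sense. This deforms $\opH^0$ into the first-order Dirac operator with a mass wall, whose edge mode is explicit. Neither Chern numbers, trace formulas, nor pseudo-differential calculus appear.

\medskip

The ingredients have a history. The matrix $G-I$ is the usual first corrector; see \cite[Chap.~1, Sect.~12]{BLP} and \cite{BD}. For scalar operators, singular potentials are removed by a multiplicative change of unknown in the ground-state factorization used in homogenization (see, e.g., \cite{MS}) and in the exponential transform of Hairer and Labb\'e \cite{HL}, which is applied to quadratic forms in \cite{MvZ,MO}. Borisov \cite{Bor} homogenizes uniformly bounded lower-order coefficients by a Neumann series between $H^1$ and $H^{-1}$, and \eqref{eq:avg} is the periodic case of his averaging estimate. What we add is that the same scheme, applied after the substitution $G$, handles a large matrix potential and an indefinite principal part.

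On the topological side, the Fredholm property is known \cite{Bal19,Bal22}. Our proof of it follows the coarse-geometric approach to partitioned manifolds of Roe and Higson \cite{Hig}, which Ludewig and Thiang \cite{LT} applied to edge states. The zero mode is that of Jackiw and Rebbi \cite{JR}, and the index of the mass wall goes back to \cite{Bal19}. Our homotopy adapts a deformation of the bulk symbol in \cite{BD}; we apply it to the interface operator and continue it until the Laplacian disappears.

\medskip

Section~\ref{sec:form} describes the model and states the results. Section~\ref{sec:proofs} proves them, using only textbook facts from analysis and none of the results of the papers cited above.

\section{Setting and statement of the results}\label{sec:form}

\subsection{The perturbed Dirac operator}

We use the following notation.
\begin{itemize}
\item $L^2$ and $H^s$ are spaces of $\CC^2$-valued functions on $\RR^2$, unless another domain is indicated. The bracket $\ip{\cdot}{\cdot}$ denotes the inner product of $L^2$ and the pairing of $H^{-1}$ with $H^1$.
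\item $D=-i\nabla$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, with $\sigma_2\sigma_3=i\sigma_1$, and $\sigma=(\sigma_1,\sigma_2)$.
\item $Y=[0,1]^2$. If $k$ is $Y$-periodic, then $k^\eps(x)=k(x/\eps)$.
\item $C_0(\RR)$ is the algebra of continuous functions that vanish at infinity.
\end{itemize}

For $\gamma\in\RR$ and a bounded Hermitian matrix function $Q$ on $\RR^2$, let
\[
 \opH[\gamma,Q]\coloneqq D\cdot\sigma+\gamma\Delta\sigma_3+Q(x).
\]
The symbol of $\opH[\gamma,0]$ is Hermitian, with square $\abs\xi^2+\gamma^2\abs\xi^4$. Hence $\opH[\gamma,Q]$ is self-adjoint on $H^2$ if $\gamma\ne0$, and on $H^1$ if $\gamma=0$.

Fix $m,\beta\in\RR\setminus\{0\}$, a real function $\rho\in W^{2,\infty}(\RR^2)$, and a bounded $Y$-periodic Hermitian matrix function $W$ with $\int_YW\,dy=0$. (In \cite{BD}, $W$ is also H\"older continuous.) The unperturbed and perturbed operators are
\[
 \opH^\infty\coloneqq D\cdot\sigma+(m+\beta\Delta)\sigma_3,\qquad
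 \opH^\eps\coloneqq\opH^\infty+\opV,\qquad \opV\coloneqq\eps^{-1}\rho\,W^\eps .
\]
Constants $C$ depend only on $m$, $\beta$, $\norm\rho_{W^{2,\infty}}$ and $\norm W_{L^\infty}$.

\subsection{Homogenization by a change of unknown}

Let $X$ be the periodic, mean-zero solution of the cell problem
\begin{equation}\label{eq:cell}
 \beta\Delta X+W=0 .
\end{equation}
It is Hermitian and belongs to $W^{2,p}(Y)$ for all $p<\infty$, so $X$ and $\nabla X$ are bounded. Integration by parts shows that the Hermitian matrix
\begin{equation}\label{eq:tau}
 \tau\coloneqq\sum_{j=1}^2\int_Y\partial_jX\,\sigma_3\,\partial_jX\,dy
 \quad\text{satisfies}\quad
 \beta\tau=\int_YW\sigma_3X\,dy=\int_YX\sigma_3W\,dy .
\end{equation}
The homogenized operator and the change of unknown are
\[
 \opH^0\coloneqq\opH^\infty+\beta\rho^2\tau,\qquad G\coloneqq I+\eps\rho\,\sigma_3X^\eps .
\]
For $\eps\le1$ we have
\begin{equation}\label{eq:G}
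 \norm{G-I}_{L^\infty}\le C\eps,\qquad\norm{\nabla G}_{L^\infty}\le C .
\end{equation}
Thus $G$ and $G^*$ are bounded on $H^1$ uniformly in $\eps$, and by duality on $H^{-1}$.

\begin{proposition}[Change of unknown]\label{prop:G}
For $0<\eps\le1$,
\[
 \norm{G^*(\opH^\eps-i)G-(\opH^0-i)}_{H^1\to H^{-1}}\le C\eps .
\]
\end{proposition}

\subsection{Convergence of resolvents}

\begin{theorem}\label{thm:res}
There is $C$ such that, for $0<\eps\le1/C$ and $z\in\CC\setminus\RR$,
\[
 \norm{(\opH^\eps-z)^{-1}-(\opH^0-z)^{-1}}_{L^2\to L^2}\le C\eps\Bigl(1+\frac{\abs{z-i}}{\abs{\Im z}}\Bigr)^2 .
\]
\end{theorem}

For bounded $\Re z$, this is the estimate of order $\eps(1+\abs{\Im z}^{-2})$ in \cite[Theorem~2.6]{BD}. We will only use the case $z=i$.

\subsection{The interface index}

We now impose the two assumptions of \cite{BD}.

\begin{assume}[Domain wall]\label{as:wall}
The function $\rho$ depends only on $x_2$. For some $a<0<b$, it equals $1$ when $x_2\le a$ and $0$ when $x_2\ge b$.
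\end{assume}

\begin{assume}[Common gap]\label{as:gap}
For some $m_0>0$, neither $\opH^\infty$ nor $\opH^\infty+\beta\tau$ has spectrum in $(-m_0,m_0)$.
\end{assume}

Write $\tau=\tau_0I+\tau_\perp\cdot\sigma+\tau_3\sigma_3$ with $\tau_0,\tau_3\in\RR$ and $\tau_\perp\in\RR^2$, and define
\[
 \meff\coloneqq m+\beta\tau_3-\beta^3\abs{\tau_\perp}^2 .
\]

A \emph{switch function of width $g>0$} is a continuous function $\varphi:\RR\to\RR$ that equals $0$ on $(-\infty,-g]$ and $1$ on $[g,\infty)$. It is then also a switch function of every larger width. Fix $x_0\in\RR$, let $P$ be multiplication by the indicator function of $\{x_1\ge x_0\}$, and set
\[
 T_\varphi[\opH]\coloneqq P\,e^{2\pi i\varphi(\opH)}P+I-P=I+P\,S(\opH)P,\qquad S\coloneqq e^{2\pi i\varphi}-1\in C_0(\RR).
\]

\paragraph{Interface operators.}
We call $\opH=\opH[\gamma,Q]$ an \emph{interface operator with gap $g$} if $Q$ equals a constant matrix $Q_+$ for $x_2\ge b$ and a constant matrix $Q_-$ for $x_2\le a$, and the two bulk operators $\opH_\pm\coloneqq\opH[\gamma,Q_\pm]$ have no spectrum in $(-g,g)$. By our assumptions, $\opH^0$ is an interface operator with gap $m_0$.

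\begin{lemma}[Continuity and Fredholm property]\label{lem:fred}
\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item For every switch function $\varphi$, the map $(\gamma,Q)\mapsto T_\varphi[\opH[\gamma,Q]]$ is norm-continuous on $\RR\times L^\infty$, including at $\gamma=0$.
\item If $\opH$ is an interface operator with gap $g$, then $T_\varphi[\opH]$ is Fredholm for all switch functions $\varphi$ of width $g$. Its index, denoted by $\ind\opH$, does not depend on $\varphi$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Mass wall]\label{lem:wall}
Let $\mu=\mu(x_2)$ be real and Lipschitz, equal to $\mu_+\ne0$ for $x_2\ge b$ and to $\mu_-\ne0$ for $x_2\le a$. Then
\[
 \ind(D\cdot\sigma+\mu\sigma_3)=\tfrac12(\sign\mu_--\sign\mu_+).
\]
\end{lemma}

\begin{proposition}[Limiting index]\label{prop:index}
Under Assumptions~\ref{as:wall} and~\ref{as:gap}, $\meff\ne0$ and
\[
 \ind\opH^0=\tfrac12(\sign\meff-\sign m).
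\]
\end{proposition}

\paragraph{The index of the oscillatory operator.}
These results combine to give the theorem of Bal and Dang.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:wall} and~\ref{as:gap} hold. Let $\varphi$ be a switch function of width $m_0$, and let $T^\eps\coloneqq T_\varphi[\opH^\eps]$. There are $0<\eps_0<\eps_1<\infty$ such that $T^\eps$ is Fredholm for $0<\eps\le\eps_0$ and for $\eps\ge\eps_1$, with
\[
 \Index T^\eps=
 \begin{cases}
  \frac12(\sign\meff-\sign m), & 0<\eps\le\eps_0,\\
  0, & \eps\ge\eps_1 .
 \end{cases}
\]
\end{theorem}

\section{Proofs of the resolvent estimate and of the index formula}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:G}]
Write $A\approx B$ when $\abs{\ip{(A-B)u}{v}}\le C\eps\norm u_{H^1}\norm v_{H^1}$ for all $u,v\in H^1$. We split
\[
 \opH^\eps-i=L+\opV+\beta\Delta\sigma_3,\qquad L\coloneqq D\cdot\sigma+m\sigma_3-i,
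\]
and transform the three terms in turn.
\begin{enumerate}[wide]
\item \emph{Averaging.} If $k$ is a bounded periodic matrix function with mean $\bar k$, and $r\in W^{1,\infty}(\RR^2)$ is scalar, then
\begin{equation}\label{eq:avg}
 r\,k^\eps\approx r\,\bar k,
\end{equation}
with a constant proportional to $\norm r_{W^{1,\infty}}\norm k_{L^\infty}$. Indeed, $k^\eps-\bar k$ has mean zero on each cell $\eps(n+Y)$, $n\in\ZZ^2$. For a scalar function $w\in W^{1,1}(\RR^2)$, we may therefore subtract the mean of $w$ on each cell, and the $L^1$ Poincar\'e inequality gives
\[
 \Bigl|\int_{\RR^2}(k^\eps-\bar k)\,w\,dx\Bigr|\le C\eps\norm k_{L^\infty}\norm{\nabla w}_{L^1}.
\]
Apply this to the products $w=r\,u_j\overline{v_l}$ and use the Cauchy--Schwarz inequality.

\item \emph{The first-order part.} We have
\[
 \ip{LGu}{Gv}-\ip{Lu}{v}=\ip{LGu}{(G-I)v}+\ip{(G-I)u}{L^*v}.
\]
Since $L$ and $L^*$ map $H^1$ to $L^2$, the bounds \eqref{eq:G} give
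\begin{equation}\label{eq:A}
 G^*LG\approx L .
\end{equation}

\item \emph{The potential.} We multiply out, with $G^*=I+\eps\rho X^\eps\sigma_3$, and then use \eqref{eq:avg} and \eqref{eq:tau}:
\begin{equation}\label{eq:B}
 G^*\opV G=\opV+\rho^2(X\sigma_3W+W\sigma_3X)^\eps+\eps\rho^3(X\sigma_3W\sigma_3X)^\eps\approx\opV+2\beta\rho^2\tau .
\end{equation}

\item \emph{The Laplacian.} Let $F_j\coloneqq\rho\,(\partial_jX)^\eps$, which is Hermitian and uniformly bounded. Then
\[
 \partial_j(Gu)=(\partial_j+\sigma_3F_j)u+\eps\sigma_3X^\eps\partial_j(\rho u),
\]
and the last term has $L^2$ norm at most $C\eps\norm u_{H^1}$. We insert this in
\[
 \ip{G^*\Delta\sigma_3Gu}{v}=-\sum_j\ip{\sigma_3\partial_j(Gu)}{\partial_j(Gv)}
\]
and obtain
\[
 G^*\Delta\sigma_3G\approx\sum_j(\partial_j-F_j\sigma_3)\,\sigma_3\,(\partial_j+\sigma_3F_j)
 =\Delta\sigma_3+\Div F-\sum_jF_j\sigma_3F_j .
\]
The first-order terms have combined into $\sum_j[\partial_j,F_j]$, which is multiplication by $\Div F$. By \eqref{eq:cell},
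\[
 \beta\Div F=-\opV+\beta\,\nabla\rho\cdot(\nabla X)^\eps\approx-\opV,
\]
where we used \eqref{eq:avg}, since $\nabla X$ has mean zero and $\nabla\rho\in W^{1,\infty}$. Moreover, $\sum_jF_j\sigma_3F_j\approx\rho^2\tau$ by \eqref{eq:avg} and \eqref{eq:tau}. Hence
\begin{equation}\label{eq:C}
 G^*\beta\Delta\sigma_3G\approx\beta\Delta\sigma_3-\opV-\beta\rho^2\tau .
\end{equation}
\end{enumerate}
When \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C} are added, $\opV$ cancels. What remains is $L+\beta\Delta\sigma_3+\beta\rho^2\tau=\opH^0-i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Let $R^\eps=(\opH^\eps-i)^{-1}$ and $R^0=(\opH^0-i)^{-1}$. The operators $(\opH^0\pm i)^{-1}$ map $L^2$ to $H^2$ with norm at most $C$. By duality and interpolation, $R^0$ maps $H^{-1}$ to $H^1$ with norm at most $C$, and by density it inverts $\opH^0-i:H^1\to H^{-1}$. For small $\eps$, Proposition~\ref{prop:G} and a Neumann series show that $M\coloneqq G^*(\opH^\eps-i)G$ is also invertible, with
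\[
 \norm{M^{-1}-R^0}_{H^{-1}\to H^1}\le C\eps .
\]
For small $\eps$, $G$ is invertible on $H^1$ by \eqref{eq:G}. If $f\in L^2$, then $MG^{-1}R^\eps f=G^*f$, so that $R^\eps=GM^{-1}G^*$. Since $G=I+O(\eps)$ on $L^2$, we conclude that $\norm{R^\eps-R^0}_{L^2\to L^2}\le C\eps$.

The estimate at other values of $z$ follows from $\norm{(\opH-z)^{-1}}\le\abs{\Im z}^{-1}$ and the identity
\[
 (\opH^\eps-z)^{-1}-(\opH^0-z)^{-1}
 =\bigl[I+(z-i)(\opH^\eps-z)^{-1}\bigr](R^\eps-R^0)\bigl[I+(z-i)(\opH^0-z)^{-1}\bigr].\qedhere
\]
\end{proof}

The remaining proofs use the Stone--Weierstrass theorem in the following form:
\begin{equation}\label{eq:SW}
 \text{a closed subalgebra of $C_0(\RR)$ that contains $h\mapsto(h\pm i)^{-1}$ is all of $C_0(\RR)$.}
\end{equation}
In particular, for self-adjoint operators and any switch function $\varphi$,
\begin{equation}\label{eq:cont}
 \norm{(\opH_n-i)^{-1}-(\opH-i)^{-1}}\to0\quad\Longrightarrow\quad\norm{T_\varphi[\opH_n]-T_\varphi[\opH]}\to0,
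\end{equation}
because the functions $f$ with $\norm{f(\opH_n)-f(\opH)}\to0$ form such a subalgebra. We also use that the Fredholm operators form an open set on which the index is locally constant.

\begin{proof}[Proof of Lemma~\ref{lem:fred}]
\leavevmode
\begin{enumerate}[wide]
\item \emph{Continuity.} The symbol of $R_\gamma\coloneqq(\opH[\gamma,0]-i)^{-1}$ is continuous in $(\gamma,\xi)$, and its norm is at most $(1+\abs\xi^2)^{-1/2}$ for every $\gamma$. Hence $R_\gamma$ is norm-continuous in $\gamma\in\RR$. The bounded operator $I+QR_\gamma=(\opH[\gamma,Q]-i)R_\gamma$ is a bijection of $L^2$. Therefore
\[
 (\opH[\gamma,Q]-i)^{-1}=R_\gamma(I+QR_\gamma)^{-1}
\]
is norm-continuous in $(\gamma,Q)$, and (i) follows from \eqref{eq:cont}.

\item \emph{Localization at infinity.} Write $A\sim B$ when $A-B$ is compact. Let $\theta$ be a smooth scalar function that is homogeneous of degree $0$ outside a disk. Let $\opH=\opH[\gamma,Q]$ and $\opH'=\opH[\gamma,Q']$, where $\theta(Q-Q')$ has compact support. We claim that
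\begin{equation}\label{eq:loc}
 f(\opH)\,\theta\sim\theta\,f(\opH')\qquad\text{for all }f\in C_0(\RR).
\end{equation}
The differential operator
\[
 \opH\theta-\theta\opH'=-i\nabla\theta\cdot\sigma+\gamma(\Delta\theta+2\nabla\theta\cdot\nabla)\sigma_3+\theta(Q-Q')
\]
has lower order than $\opH'$, whether or not $\gamma=0$. Its coefficients are bounded and tend to $0$ at infinity. By Rellich's theorem,
\[
 \theta(\opH'\pm i)^{-1}-(\opH\pm i)^{-1}\theta=(\opH\pm i)^{-1}(\opH\theta-\theta\opH')(\opH'\pm i)^{-1}
\]
is compact. The functions $f$ that satisfy \eqref{eq:loc} form a closed subalgebra, so the claim follows from \eqref{eq:SW}.

\item \emph{Fredholm property.} Let $\opH$ be an interface operator with gap $g$. Take a smooth partition of unity on the circle, subordinate to the four arcs of half-angle $\pi/3$ centered at the points of the compass. Extend it homogeneously, cut it off inside a large disk, and add the remainder to the northern function. This gives
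\[
 1=\theta_N+\theta_S+\theta_E+\theta_W,\qquad P\theta_E=\theta_E,\qquad P\theta_W=0,
\]
where $\theta_N(Q-Q_+)$ and $\theta_S(Q-Q_-)$ have compact support.

If $\varphi$ has width $g$, then $S$ vanishes outside $(-g,g)$, so $S(\opH_\pm)=0$. By \eqref{eq:loc} with $\opH'=\opH_\pm$, the operators $S(\opH)\theta_N$ and $S(\opH)\theta_S$ are compact. By \eqref{eq:loc} with $\opH'=\opH$, all four functions commute with $S(\opH)$ modulo compact operators. Thus
\[
 S(\opH)P\sim S(\opH)(\theta_E+\theta_W)P=S(\opH)\theta_E\sim\theta_ES(\opH)=P(\theta_E+\theta_W)S(\opH)\sim PS(\opH).
\]
So $P$ commutes with the unitary operator $e^{2\pi i\varphi(\opH)}$ modulo compact operators. It follows that $T_\varphi[\opH]^*$ inverts $T_\varphi[\opH]$ modulo compact operators, and $T_\varphi[\opH]$ is Fredholm.

Finally, the switch functions of width $g$ form a convex set, and $T_\varphi[\opH]$ is norm-continuous along its segments. The index is therefore independent of $\varphi$.\qedhere
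\end{enumerate}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wall}]
Let $\nu=\frac12(\sign\mu_--\sign\mu_+)$. We write the operator as
\[
 \opH=D_1\sigma_1+K,\qquad K\coloneqq D_2\sigma_2+\mu\sigma_3,
\]
where $K$ is self-adjoint on $H^1(\RR;\CC^2)$ and anticommutes with $\sigma_1$.
\begin{enumerate}[wide]
\item \emph{The zero mode.} The equation $K\psi=0$ reads $\psi'=\mu\sigma_1\psi$. Its solutions with $\sigma_1\psi=\pm\psi$ are multiples of $\exp(\pm\int_0^{x_2}\mu)$. They are square integrable exactly when $\nu=\pm1$. Thus $\dim\ker K=\abs\nu$, and $\sigma_1=\nu$ on $\ker K$.

The potential in $K^2=D_2^2+\mu^2+\mu'\sigma_1$ equals $\mu_\pm^2>0$ outside $[a,b]$. By Weyl's theorem, $0$ is not in the essential spectrum of $K^2$. Hence there is $\delta>0$ with $\norm{K\psi}\ge\delta\norm\psi$ for $\psi\perp\ker K$.

\item \emph{Reduction to one dimension.} The decomposition
\[
 L^2=\bigl(L^2(\RR)\otimes\ker K\bigr)\oplus\bigl(L^2(\RR)\otimes(\ker K)^\perp\bigr)
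\]
reduces both $\opH$ and $P$. On the second summand,
\[
 \norm{\opH u}^2=\norm{D_1u}^2+\norm{Ku}^2\ge\delta^2\norm u^2 .
\]
If we choose $\varphi$ of width $\min(\delta,\abs{\mu_+},\abs{\mu_-})$, then $T_\varphi[\opH]=I$ on this summand. This settles the case $\nu=0$. If $\nu=\pm1$, then $\opH$ acts on the first summand as $\nu D_1$ on $L^2(\RR)$.

\item \emph{The scalar index.} It remains to show that $Pe^{2\pi i\varphi(\nu D_1)}P$ has index $\nu$ on $L^2(x_0,\infty)$. This is the classical Wiener--Hopf index formula, which we check in order to fix the sign. Let
\[
 \varphi_0(h)=\frac12+\frac1\pi\arctan h,\qquad c(h)\coloneqq e^{2\pi i\varphi_0(h)}=\frac{h-i}{h+i}.
\]
The unitary operator $c(D_1)=I-2i(D_1+i)^{-1}$ is given by
\[
 c(D_1)u(x)=u(x)-2\int_x^\infty e^{x-y}u(y)\,dy .
\]
Hence $Pc(D_1)(I-P)=0$, and $(I-P)c(D_1)P$ has rank one. By \eqref{eq:SW}, $[P,f(D_1)]$ is compact for all $f\in C_0(\RR)$. The segment from $\varphi$ to $\varphi_0$ therefore gives a norm-continuous path of Fredholm operators, and we may replace $e^{2\pi i\varphi}$ by $c$.

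Since $c(D_1)^*$ preserves $L^2(x_0,\infty)$, its compression is an isometry, so $Pc(D_1)P$ is onto. An element of the kernel of $Pc(D_1)P$ satisfies $u(x)=2\int_x^\infty e^{x-y}u(y)\,dy$ for $x>x_0$, and hence $u'=-u$. Conversely, $e^{-x}$ lies in the kernel. The index is thus $1$ when $\nu=1$. Since $c(-D_1)=c(D_1)^*$, it is $-1$ when $\nu=-1$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:index}]
Let $A=\beta\tau_\perp$. For $s,t\in[0,1]$, define
\[
 \opH_{s,t}\coloneqq D\cdot\sigma+(m+t\beta\Delta)\sigma_3
 +\rho^2\bigl[s\beta\tau_0+tA\cdot\sigma+(\meff-m+t^3\beta\abs A^2)\sigma_3\bigr].
\]
Then $\opH_{1,1}=\opH^0$, while $\opH_{0,0}$ is the mass wall with $\mu=m+\rho^2(\meff-m)$. We follow the straight segments $(1,1)\to(0,1)\to(0,0)$.

The symbol of the upper bulk operator has eigenvalues $\pm\abs{(\xi,m-t\beta\abs\xi^2)}$, which never vanish because $m\ne0$. The symbol of the lower one has eigenvalues
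\[
 s\beta\tau_0\pm\abs{d_t(\xi)},\qquad d_t(\xi)\coloneqq\bigl(\xi+tA,\ \meff+t^3\beta\abs A^2-t\beta\abs\xi^2\bigr)\in\RR^3 .
\]
The first two components of $d_t$ vanish only at $\xi=-tA$, and there the third equals $\meff$.

By Assumption~\ref{as:gap}, $\abs{d_1(\xi)}\ne\abs{\beta\tau_0}$ for all $\xi$. Since $\abs{d_1}$ is continuous and tends to infinity, $\abs{d_1}>\abs{\beta\tau_0}$ everywhere. So no eigenvalue vanishes on the first segment, and $\abs\meff=\abs{d_1(-A)}>0$. On the second segment $s=0$, and $d_t$ does not vanish because $\meff\ne0$.

All these eigenvalues are continuous in $(s,t,\xi)$ and have modulus at least $\abs\xi-\abs A-\abs{\beta\tau_0}$. By compactness, the operators along the path are interface operators with a common gap $g\in(0,m_0]$. Lemma~\ref{lem:fred}, with a switch function of width $g$, gives $\ind\opH^0=\ind\opH_{0,0}$. We conclude by Lemma~\ref{lem:wall}, with $\mu_+=m$ and $\mu_-=\meff$.
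\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $\eps\to0$, Theorem~\ref{thm:res} and \eqref{eq:cont} give $T^\eps\to T_\varphi[\opH^0]$ in norm. The limit is Fredholm by Lemma~\ref{lem:fred}(ii), and its index is $\frac12(\sign\meff-\sign m)$ by Proposition~\ref{prop:index}. The same therefore holds for $T^\eps$ when $\eps$ is small.

As $\eps\to\infty$, we have $\norm{\opV}_{L^\infty}\to0$, so $T^\eps\to T_\varphi[\opH^\infty]$ in norm by Lemma~\ref{lem:fred}(i). This limit is $I$, because $\opH^\infty$ has no spectrum in $(-m_0,m_0)$. Hence $T^\eps$ is invertible for large $\eps$, and its index is $0$.
\end{proof}

\end{document}
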